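\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\R{{\mathbb{R}}}
\newcommand\eps{\varepsilon}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newcommand\qed{\hfill\mbox{$\Box$}}

\title{A short proof of the Br\"annstr\"om--Gelfreich theorem
on the drift of slow variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose that the fast part of a slow-fast Hamiltonian system has a horseshoe.
Br\"annstr\"om and Gelfreich showed that the slow variables can then follow,
with error $O(\eps)$, any finite path made of trajectories generated by the actions
of periodic orbits of the horseshoe. Their proof rests on the persistence of
a sequence of normally hyperbolic surfaces for every symbolic code.

We prove the theorem without these surfaces. The trajectory is a fixed point
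of an explicit continuous map of a product of balls into itself,
and the required estimate is read off from the radii of the balls.
\end{abstract}

\section{Introduction}

Let $H(p,q,v,u;\eps)$ be a smooth Hamiltonian with fast variables
$(p,q)\in\R^{2m}$ and slow variables $z=(v,u)\in\R^{2d}$.
For the symplectic form $dp\wedge dq+\eps^{-1}dv\wedge du$
the motion is governed by
\begin{equation}\label{Eq:motion}
\dot q=\frac{\partial H}{\partial p}\,,\qquad
\dot p=-\frac{\partial H}{\partial q}\,,\qquad
\dot u=\eps\frac{\partial H}{\partial v}\,,\qquad
\dot v=-\eps\frac{\partial H}{\partial u}\,.
\end{equation}
At $\eps=0$ the vector $z$ becomes a parameter in the first two equations,
which form the {\em frozen system}.

If the frozen system is ergodic on its energy levels, then for most initial
conditions the slow motion is described by averaging over these levels \cite{LM}.
A trajectory which stays near a family of frozen periodic orbits
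feels the average over those orbits instead. For attracting cycles this
goes back to Pontryagin and Rodygin \cite{PR}.
Gelfreich and Turaev \cite{GT} used heteroclinic connections to switch between
saddle periodic orbits, and so obtained unbounded energy growth in
slowly forced systems. Br\"annstr\"om and Gelfreich \cite{BG} carried this
mechanism over to (\ref{Eq:motion}). They proved that any finite concatenation of
the averaged motions is realised, up to $O(\eps)$, by a true trajectory.

The proof in \cite{BG} starts from a uniformly contracting representation of the whole
horseshoe and an estimate for orbits whose codes share a long block.
Its central step, for which the reader is referred to \cite{GT},
attaches to every code a sequence of invariant surfaces of the full system,
with uniform bounds on their derivatives. The slow dynamics on
different surfaces are then compared with each other, and finally with the
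averaged motion. The subsequent paper \cite{BDG}, on shadowing for infinite
time after a reparametrisation, relies on the same surfaces.

In this paper we construct only the finite piece of trajectory which
the theorem asks for. We write down in advance how far each of its intersections with
the cross-sections may lie from a reference point, and check that the equations
of the trajectory respect these bounds. Brouwer's theorem then gives
existence and the error estimate at once. No invariant manifold is constructed for $\eps>0$,
no operator has to be a contraction, and no two trajectories of the full system are compared.

The tools are classical. The cross form of a Poincar\'e map, its use
with straightened stable and unstable manifolds, and the associated operator on
sequences come from Shilnikov's method \cite{Shi,book}, which is also the starting point of \cite{GT,BG}.
Replacing contraction by a topological argument in the presence of neutral
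directions is the idea of correctly aligned windows \cite{Easton,ZG}.
Gidea and de la Llave \cite{GL} combined windows with a normally hyperbolic manifold
to follow prescribed energy paths in perturbed geodesic flows.
From \cite{BG} we take the computation with the action (Lemma~\ref{Le:action} below)
and the observation that deviations from a periodic orbit add up to a geometric series.
Our contribution is the choice of a set, (\ref{Eq:Q}) below,
for which these tools suffice.

Section~\ref{Se:thm} contains the statement of the theorem.
Sections~\ref{Se:turn} and~\ref{Se:switch} describe one turn around a periodic orbit
and one passage along a heteroclinic orbit. In Section~\ref{Se:proof} these arcs are joined into
a trajectory. Section~\ref{Se:final} comments on the hypotheses and on a sign convention.

\section{Accessible paths and the drift theorem\label{Se:thm}}

We work on the energy level ${\cal M}_\eps=\{H=0\}$.
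For the frozen system, hyperbolicity and transversality are understood inside
this level at a fixed value of $z$. Let $D\subset\R^{2d}$ be a bounded domain.
The hypotheses of \cite{BG} are as follows.
\begin{itemize}
\item[{[A1]}] For each $z\in D$ there are two hyperbolic frozen periodic orbits
$L_a(z)$ and $L_b(z)$ in ${\cal M}_0$, which depend smoothly on $z$.
\item[{[A2]}] For each $z\in D$ one transversal heteroclinic orbit goes
from $L_a(z)$ to $L_b(z)$ and another goes back. Both depend smoothly on $z$.
\end{itemize}
Let $\Lambda_z$ be the horseshoe formed by the frozen orbits which stay near this
heteroclinic cycle, and let $\Lambda=\bigcup_z\Lambda_z$.
Fix finitely many smooth families $L_1(z),\dots,L_n(z)$ of periodic orbits in $\Lambda$,
with periods $T_k(z)$. We use just one property of a horseshoe.
It is classical \cite{Smale,Shi,AS} and is part of the description of $\Lambda$ that
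precedes the theorem in \cite{BG}.
\begin{itemize}
\item[{[P]}] Each $L_k(z)$ is hyperbolic, and for all $k,k'$ the manifolds
$W^u(L_k(z))$ and $W^s(L_{k'}(z))$ intersect transversally along some orbit.
\end{itemize}
For $k=k'$ this orbit can be $L_k(z)$ itself.

\begin{Definition}
The {\em action} of $L_k$ is $J_k(z)=\oint_{L_k(z)}p\,dq$.
It generates the system $z'=F_k(z)$ given by
\begin{equation}\label{Eq:slow}
v'=\frac1{T_k}\frac{\partial J_k}{\partial u}\,,\qquad
u'=-\frac1{T_k}\frac{\partial J_k}{\partial v}\,,
\end{equation}
where the prime is $d/d\tau$ and $\tau=\eps t$.
\end{Definition}
These are the signs obtained in \cite[Section 3]{BG}.
Equation (4) of that paper is printed with the opposite ones; see Section~\ref{Se:final}.

\begin{Definition}
A continuous curve $\Gamma:[0,T]\to D$ is an {\em accessible path} if there is a partition
$0=\tau_0<\dots<\tau_N=T$ such that on each interval $[\tau_{j-1},\tau_j]$
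the curve solves one of the systems {\rm(\ref{Eq:slow})}.
\end{Definition}

\begin{Theorem}[Br\"annstr\"om and Gelfreich]\label{Thm:main}
Assume\/ {\rm[A1]} and\/ {\rm[A2]}. Let $\Gamma:[0,T]\to D$ be an accessible path
for the actions of finitely many periodic orbits in $\Lambda$.
Then there are $C_0,\eps_0>0$ such that, for each $\eps\in(0,\eps_0)$,
system\/ {\rm(\ref{Eq:motion})} has a trajectory in ${\cal M}_\eps$ with $z(0)=\Gamma(0)$ and
\[
|z(t)-\Gamma(\eps t)|<C_0\eps\qquad\mbox{for }0\le t\le T/\eps\,.
\]
\end{Theorem}

Besides [P] and the implicit function theorem, we quote two standard results.

{\em Brouwer's theorem.} A continuous map of a non-empty compact convex subset
of a finite-dimensional space into itself has a fixed point.

{\em The stable manifold theorem with parameters} (see e.g.~\cite{Robbin}).
Let a smooth family of local diffeomorphisms with parameter $z$ have
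a hyperbolic fixed point $\xi=0$ at $z=z_*$, and write $\xi=(\xi^s,\xi^u)$
according to its stable and unstable subspaces. For $z$ near $z_*$,
the local stable and unstable manifolds of the continued fixed point are graphs
$\xi^u=h^s(\xi^s,z)$ and $\xi^s=h^u(\xi^u,z)$. The functions $h^s,h^u$ are smooth,
and they vanish at $(0,z_*)$ together with their first derivatives in $\xi$.

\section{Actions and the return map near a periodic orbit\label{Se:turn}}

Write the slow equations in (\ref{Eq:motion}) as $\dot z=\eps S$, where
$S=(-\partial_uH,\partial_vH)$.

\begin{Lemma}\label{Le:action}
Along the frozen orbit $L_k(z)$ we have $\int_0^{T_k}S\,dt=T_k(z)F_k(z)$.
\end{Lemma}

\noindent{\em Proof.}
Parametrise the orbits by $t/T_k\in\R/\mathbb Z$ and let $\mu$ be a component of $z$.
Integration by parts and the frozen equations give
\[
\partial_\mu J_k=\oint(\partial_\mu p\,dq-\partial_\mu q\,dp)
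=\int_0^{T_k}(\partial_pH\,\partial_\mu p+\partial_qH\,\partial_\mu q)\,dt
=-\int_0^{T_k}\partial_\mu H\,dt\,.
\]
The last equality holds because $H$ vanishes on the whole family.
Now compare with (\ref{Eq:slow}).\qed

\medskip

The theorem prescribes the time at which each point of $\Gamma$ is visited.
We therefore treat $\tau=\eps t$ as one more slow variable and put
\[
Z=(z,\tau),\qquad V_k(Z)=T_k(z)\,\bigl(F_k(z),1\bigr)\,.
\]
Then $\dot Z=\eps(S,1)$, and $V_k$ is the integral of $(S,1)$ over one period of $L_k(z)$.

The intersections of our cross-sections with ${\cal M}_\eps$ will carry coordinates
$(x,y,z)$, with $x,y\in\R^{m-1}$, which depend smoothly on $\eps$.
A frozen arc joining two sections defines, near its initial point and
for small $\eps$, a Poincar\'e map $(x,y,z)\mapsto(\bar x,\bar y,\bar z)$
of the full system. This map and its positive flight time are smooth in $(x,y,z,\eps)$.
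If $\partial\bar y/\partial y$ is invertible at the initial point,
the implicit function theorem lets us take $\bar y$ in place of $y$
as an independent variable. Locally the map then has the {\em cross form}
\begin{equation}\label{Eq:cross}
\bar x=f(x,\bar y,z,\eps),\qquad y=g(x,\bar y,z,\eps),\qquad
\bar Z=Z+\eps\phi(x,\bar y,z,\eps)\,.
\end{equation}
Thus $(x,\bar y,z)$ determines an arc of (\ref{Eq:motion}) in ${\cal M}_\eps$
whose end points are given by (\ref{Eq:cross}).
The functions $f,g,\phi$ are smooth, and $\phi$ is the integral of $(S,1)$ along the arc.

\begin{Lemma}\label{Le:turn}
For each $k$ and each $z_*\in D$ there are a closed ball $U\subset D$ centred at $z_*$,
a cross-section $\Sigma$ with coordinates $(x,y,z)$, norms for $x$ and $y$,
and constants $\lambda\in(0,1)$, $C>0$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] For $\eps=0$ and $z\in U$, the orbit $L_k(z)$ passes through $x=y=0$.
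The local stable and unstable manifolds of this point are $\{y=0\}$ and $\{x=0\}$.
\item[{\rm(ii)}] For $|x|,|\bar y|\le2$, $z\in U$ and small $\eps\ge0$,
the return map to $\Sigma$ has the form\/ {\rm(\ref{Eq:cross})}, where
\begin{gather}
|f|\le\lambda|x|+C\eps,\qquad |g|\le\lambda|\bar y|+C\eps,\label{Eq:fg}\\
|\phi-V_k(Z)|\le C(|x|+|\bar y|+\eps)\,.\label{Eq:phi}
\end{gather}
\end{itemize}
\end{Lemma}

\noindent{\em Proof.}
Let $\Sigma\subset\R^{2m+2d}$ be a small piece of the hyperplane orthogonal to the frozen
velocity at a point of $L_k(z_*)$. At this point the gradient of $H$ in $(p,q)$
is non-zero and tangent to $\Sigma$. Solving $H=0$ for the coordinate along this gradient,
we obtain coordinates $(\xi,z)$ on $\Sigma\cap{\cal M}_\eps$, with $\xi\in\R^{2m-2}$
and $\xi=0$ at the chosen point.

The frozen return map preserves $z$ and has a hyperbolic fixed point on $L_k(z)$.
It is symplectic in $\xi$, so both invariant manifolds have dimension $m-1$.
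The local change of variables
\[
x=\xi^s-h^u(\xi^u,z),\qquad y=\xi^u-h^s(\xi^s,z)
\]
gives (i). At the point $x=y=0$, $z=z_*$, the derivative of the frozen map in $(x,y)$
is $\mathrm{diag}(A,B)$, where $A$ and $B^{-1}$ have spectral radii less than one.
Choose norms and $\lambda<1$ so that $\|A\|,\|B^{-1}\|<\lambda$.

Since $B$ is invertible, the cross form exists near this point, and at the point itself
$\partial_xf=A$ and $\partial_{\bar y}g=B^{-1}$. Hence at $\eps=0$ we have
$\|\partial_xf\|,\|\partial_{\bar y}g\|\le\lambda$ on a set
$\{|x|,|\bar y|\le2R,\ z\in U\}$. Rescale the norms so that $R=1$.
By (i) and Lemma~\ref{Le:action},
\[
f(0,\bar y,z,0)=0,\qquad g(x,0,z,0)=0,\qquad \phi(0,0,z,0)=V_k(Z)\,.
\]
The mean value inequality now gives (\ref{Eq:fg}) and (\ref{Eq:phi}).\qed

\medskip

From now on, $x$ and $y$ are measured in the norms of the section to which they belong.

\section{Passage along a heteroclinic orbit\label{Se:switch}}

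For the passage between two sections we need no contraction at all.

\begin{Lemma}\label{Le:switch}
Let $(\Sigma,U)$ and $(\Sigma',U')$ be given by Lemma~\ref{Le:turn}
for $L_k$ and $L_{k'}$, where $k=k'$ is allowed. Let $z_*$ be an interior point of $U\cap U'$.
Then there are $\delta>0$ and a Poincar\'e map from $\Sigma$ to $\Sigma'$
which has the form\/ {\rm(\ref{Eq:cross})}
for $|x|,|\bar y|,|z-z_*|\le\delta$ and small $\eps\ge0$, with
\begin{equation}\label{Eq:one}
|f|\le1,\qquad|g|\le1\,.
\end{equation}
\end{Lemma}

\noindent{\em Proof.}
Take the connecting orbit given by [P] at $z=z_*$. It tends to $L_k$ in the past
and to $L_{k'}$ in the future. So it meets $\Sigma$ at a point $(0,y^-,z_*)$ with $|y^-|<1$,
and later meets $\Sigma'$ at a point $(x^+,0,z_*)$ with $|x^+|<1$.
Consider the Poincar\'e map along the arc between these points.
Transversality of the connection means that, for $z=z_*$ and $\eps=0$,
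the image of $\{x=0\}$ is transversal to $\{\bar y=0\}$ at the second point.
In other words, $\partial\bar y/\partial y$ is invertible.
Hence the cross form exists near $(x,\bar y,z,\eps)=(0,0,z_*,0)$.
At this point $f=x^+$ and $g=y^-$, so (\ref{Eq:one}) holds nearby.\qed

\section{Proof of Theorem~\ref{Thm:main}\label{Se:proof}}

Since $D$ is open, we can prolong the last segment of $\Gamma$ a little, so that $\tau_N>T$.
Each segment is compact and is covered by the interiors of the balls which
Lemma~\ref{Le:turn} provides for its periodic orbit.
After adding finitely many points to the partition, we may assume that each
$\Gamma([\tau_{j-1},\tau_j])$ lies in the interior of one such ball $U_j$, with section $\Sigma_j$.
Relabel the orbits, with repetitions, so that this segment corresponds to $L_j$.
For $1\le j<N$ apply Lemma~\ref{Le:switch} to $\Sigma_j$ and $\Sigma_{j+1}$ at $\Gamma(\tau_j)$.

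We now have $2N-1$ maps in cross form, and we choose common constants
$\lambda$, $\delta$ and $C\ge1$ for them.
Below, $\eps>0$ is small, and all constants are independent of $\eps$ and of the index $i$.

\medskip\noindent{\em Reference points.}
On the $j$-th segment introduce the parameter
$\theta=\int_{\tau_{j-1}}^{\tau}ds/T_j(\Gamma(s))$.
The graph $(\Gamma(\tau),\tau)$ becomes a curve $Y_j(\theta)$, $0\le\theta\le\theta_j$, with
\[
\frac{dY_j}{d\theta}=V_j(Y_j),\qquad Y_j(\theta_j)=Y_{j+1}(0)\quad(j<N)\,.
\]
Our trajectory will make $\nu_j=\lfloor\theta_j/\eps\rfloor$ turns around $L_j$.
List the pairs $(j,l)$, with $1\le j\le N$ and $0\le l\le\nu_j$, in lexicographic order,
and number them by $i=0,\dots,M$. Note that $\eps M=O(1)$.
If $i$ is the number of $(j,l)$, put
\[
Z_i^*=Y_j(\eps l),\qquad
\alpha_i=\lambda^l+K\eps,\qquad
\beta_i=\lambda^{\nu_j-l}+K\eps,\qquad\mbox{where }K=\frac C{1-\lambda}\,.
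\]
The step from $i$ to $i+1$ is called a {\em turn} if $l<\nu_j$ and a {\em switch} if $l=\nu_j$.
Let $(f_i,g_i,\phi_i)$ be the return map to $\Sigma_j$ for a turn,
and the map from $\Sigma_j$ to $\Sigma_{j+1}$ for a switch.
Put $e_i=\alpha_i+\beta_{i+1}$ for a turn and $e_i=1$ for a switch. Then $e_i\ge\eps$ and
\begin{equation}\label{Eq:sum}
\sum_{i=0}^{M-1}e_i\le N+\frac{2N}{1-\lambda}+2K\eps M=O(1)\,.
\end{equation}

There is a constant $C_1$ such that
\begin{equation}\label{Eq:step}
|Z+\eps\phi_i(x,\bar y,z,\eps)-Z^*_{i+1}|\le(1+C_1\eps)\,|Z-Z_i^*|+C_1\eps e_i
\end{equation}
whenever $(x,\bar y,z)$ is in the domain of the $i$-th map,
$|x|\le\alpha_i$ and $|\bar y|\le\beta_{i+1}$.
For a turn this follows from (\ref{Eq:phi}), Taylor's formula
$Z^*_{i+1}=Z^*_i+\eps V_j(Z_i^*)+O(\eps^2)$,
and the Lipschitz continuity of $V_j$ on $U_j\times\R$.
For a switch it holds because both $\eps\phi_i$ and $Z^*_{i+1}-Z^*_i$ are $O(\eps)$.
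Accordingly, we define
\begin{equation}\label{Eq:rho}
\rho_0=0,\qquad\rho_{i+1}=(1+C_1\eps)\rho_i+C_1\eps e_i\,.
\end{equation}
By (\ref{Eq:sum}), there is a constant $C_2$ such that
\begin{equation}\label{Eq:rhobound}
\rho_i\le C_1\eps\exp(C_1\eps M)\,(e_0+\dots+e_{M-1})\le C_2\eps
\qquad(0\le i\le M)\,.
\end{equation}

\medskip\noindent{\em The fixed point.}
Let $Q$ be the set of all sequences $(x_i,y_i,Z_i)_{i=0}^M$ such that
\begin{equation}\label{Eq:Q}
|x_i|\le\alpha_i,\qquad|y_i|\le\beta_i,\qquad|Z_i-Z_i^*|\le\rho_i\,.
\end{equation}
This set is non-empty, compact and convex. Write $z_i$ for the $z$-component of $Z_i$.
To a sequence in $Q$ we assign the sequence with
$\hat x_0=0$, $\hat y_M=0$, $\hat Z_0=Z_0^*$ and, for $0\le i<M$,
\begin{equation}\label{Eq:op}
\begin{aligned}
\hat x_{i+1}&=f_i(x_i,y_{i+1},z_i,\eps),\\
\hat y_i&=g_i(x_i,y_{i+1},z_i,\eps),\\
\hat Z_{i+1}&=Z_i+\eps\phi_i(x_i,y_{i+1},z_i,\eps)\,.
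\end{aligned}
\end{equation}

For small $\eps$ this map is defined and continuous on $Q$.
Indeed, at a turn $\alpha_i,\beta_{i+1}\le2$, and $z_i\in U_j$ by (\ref{Eq:rhobound}).
At a switch the three numbers
\[
\alpha_i=\lambda^{\nu_j}+K\eps,\qquad
\beta_{i+1}=\lambda^{\nu_{j+1}}+K\eps,\qquad
|z_i-\Gamma(\tau_j)|
\]
are $O(\eps)$, and hence smaller than $\delta$.

The map takes $Q$ into itself. At a turn, (\ref{Eq:fg}) and the identity $\lambda K+C=K$ give
\[
|\hat x_{i+1}|\le\lambda\alpha_i+C\eps=\alpha_{i+1},\qquad
|\hat y_i|\le\lambda\beta_{i+1}+C\eps=\beta_i\,.
\]
At a switch $\alpha_{i+1}=\beta_i=1+K\eps$, so the bounds
$|\hat x_{i+1}|\le\alpha_{i+1}$ and $|\hat y_i|\le\beta_i$ follow from (\ref{Eq:one}).
In both cases $|\hat Z_{i+1}-Z^*_{i+1}|\le\rho_{i+1}$ by (\ref{Eq:step}) and (\ref{Eq:rho}).
By Brouwer's theorem there is a fixed point in $Q$.

\medskip\noindent{\em The trajectory.}
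At the fixed point, equations (\ref{Eq:op}) coincide with (\ref{Eq:cross}).
They say that each point $(x_i,y_i,z_i)$ is joined to the next one by an arc of
(\ref{Eq:motion}) in ${\cal M}_\eps$. Together these arcs form a trajectory,
which passes through the points at times $0=t_0<\dots<t_M$.
Since $Z_0=(\Gamma(0),0)$, we have $z(0)=\Gamma(0)$ and $Z_i=(z(t_i),\eps t_i)$.
Write $Z_i^*=(\Gamma(s_i),s_i)$. By (\ref{Eq:rhobound}) and (\ref{Eq:Q}),
\[
|z(t_i)-\Gamma(s_i)|\le C_2\eps,\qquad|\eps t_i-s_i|\le C_2\eps\,.
\]
In particular $\eps t_M=\tau_N+O(\eps)>T$, so every $t\in[0,T/\eps]$
belongs to some interval $[t_i,t_{i+1}]$.
The arcs come from finitely many maps with compact domains, so their flight times
and the values of $S$ on them are bounded.
Hence $z(t)-z(t_i)=O(\eps)$ and $\eps t-s_i=O(\eps)$. As $\Gamma$ is Lipschitz,
\[
|z(t)-\Gamma(\eps t)|\le|z(t)-z(t_i)|+|z(t_i)-\Gamma(s_i)|+|\Gamma(s_i)-\Gamma(\eps t)|=O(\eps)
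\]
uniformly in $t$. This proves the theorem.\qed

\section{Final remarks\label{Se:final}}

The proof uses less than [A1] and [A2]. Each family of hyperbolic periodic orbits
is needed only near its own segment of $\Gamma$. A transversal connection is needed
only at a point where the path changes from one family to another, and only in that direction.
At the added points of the partition the periodic orbit itself is the connection.
So the conclusion also holds for a heteroclinic chain which does not close up into a cycle.
On the other hand, the invariant surfaces of \cite{GT,BG} describe trajectories
with arbitrary infinite codes. Our argument does not give this description,
and Theorem~\ref{Thm:main} does not need it.

Reversing the signs in (\ref{Eq:slow}) amounts to replacing $J_k$ by $-J_k$.
Once the action is defined as $\oint p\,dq$ in the direction of the flow, there is no choice.
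To see this, take $d=1$ and $H=H_0(p,q)+v$, where $H_0$ has a transversal
heteroclinic cycle on each energy level near zero.
Every solution of (\ref{Eq:motion}) has $\dot u=\eps$.
Here $\partial_vJ_k=-T_k$, so (\ref{Eq:slow}) gives $u'=1$, as it should.
The opposite signs would give $u'=-1$, which no trajectory follows.

\begin{thebibliography}{99}

\bibitem{AS}
Afraimovich V.S., Shilnikov L.P., On critical sets of Morse--Smale systems,
Trans. Moscow Math. Soc. 28 (1973) 179--212.

\bibitem{BDG}
Br\"annstr\"om N., De Simone E., Gelfreich V., Geometric shadowing in slow-fast
Hamiltonian systems, Nonlinearity 23 (2010); arXiv:0905.3087.

\bibitem{BG}
Br\"annstr\"om N., Gelfreich V., Drift of slow variables in slow-fast Hamiltonian systems,
Physica D 237 (2008); arXiv:0710.1576.
Section and equation numbers refer to the preprint of October 2007.

\bibitem{Easton}
Easton R.W., Homoclinic phenomena in Hamiltonian systems with several degrees of freedom,
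J. Differential Equations 29 (1978) 241--252.

\bibitem{GT}
Gelfreich V., Turaev D., Unbounded energy growth in Hamiltonian systems with a slowly
varying parameter, Comm. Math. Phys. 283 (2008) 769--794.

\bibitem{GL}
Gidea M., de la Llave R., Perturbations of geodesic flows by recurrent dynamics,
J. Eur. Math. Soc. 19 (2017); arXiv:1307.1617.

\bibitem{LM}
Lochak P., Meunier C., Multiphase Averaging for Classical Systems, Springer, 1988.

\bibitem{PR}
Pontryagin L.S., Rodygin L.V., Approximate solution of a system of ordinary differential
equations involving a small parameter in the derivatives,
Soviet Math. Dokl. 1 (1960) 237--240.

\bibitem{Robbin}
Robbin J.W., Stable manifolds of semi-hyperbolic fixed points,
Illinois J. Math. 15 (1971) 595--609.

\bibitem{Shi}
Shilnikov L.P., On a Poincar\'e--Birkhoff problem, Math. USSR Sb. 3 (1967).

\bibitem{book}
Shilnikov L.P., Shilnikov A.L., Turaev D.V., Chua L.O.,
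Methods of Qualitative Theory in Nonlinear Dynamics, Part I, World Scientific, 1998.

\bibitem{Smale}
Smale S., Diffeomorphisms with many periodic points, in: Differential and Combinatorial
Topology, Princeton Univ. Press, 1965, 63--80.

\bibitem{ZG}
Zgliczy\'nski P., Gidea M., Covering relations for multidimensional dynamical systems,
J. Differential Equations 202 (2004) 32--58.

\end{thebibliography}
\end{document}
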